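# Twisted doubles of $S_t$ and the minimal extensions of Deligne's category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flake and Laugwitz interpolated the untwisted Drinfeld doubles of the symmetric groups by ribbon categories depending polynomially on a parameter $t$. We determine which twisted doubles can be interpolated in this way: exactly twelve sequences of 3-cohomology classes occur. We also show that for $t\notin\mathbb N$, Deligne's category $\underline{\mathrm{Rep}}(S_t)$ has exactly 24 minimal nondegenerate extensions.

## 1. Introduction

We work over $\mathbb C$, with $\mathbb N=\{0,1,2,\dots\}$. Tensor categories are locally finite abelian and rigid, with $\operatorname{End}(\mathbf 1)=\mathbb C$, as in [EGNO]. We write $H^i(K)=H^i(K,\mathbb C^\times)$ additively.

### Previous results

Flake and Laugwitz [FL] constructed ribbon categories $\mathcal D_t$ inside the center of Deligne's category $\underline{\mathrm{Rep}}(S_t)$ [De], with full and essentially surjective functors $\mathcal D_n\to\mathcal Z(\operatorname{Rep}S_n)$. They obtained link polynomials interpolating the untwisted Dijkgraaf–Witten invariants.

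Flake, Harman and Laugwitz [FHL] proved that $\mathcal D_t$ is the whole center and classified its indecomposable objects. They also showed that it is nondegenerate, and semisimple exactly when $t\notin\mathbb N$. Etingof and Snowden [ES] computed the centers of many other oligomorphic tensor categories.

These results concern the center, which corresponds to the trivial 3-cocycle. For a finite group, the center is one member of a larger family.

A *minimal extension* of a symmetric tensor category $\mathcal C$ is a braided tensor category $\mathcal B$ with a fully faithful braided tensor functor $\mathcal C\to\mathcal B$ whose essential image is its own centralizer. Equivalences of extensions must respect the embeddings. We call $\mathcal B$ *nondegenerate* if only multiples of $\mathbf 1$ centralize all of $\mathcal B$.

The nondegenerate minimal fusion extensions of $\operatorname{Rep}S_n$ are the twisted doubles $\mathcal Z(\mathrm{Vec}_{S_n}^\omega)$, indexed by $\omega\in H^3(S_n)$ [LKW]. There are 48 of them for $n\ge6$.

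### New results

The following definition is modelled on the theorem of [FL]. Here $\mathbf t$ is an indeterminate.

**Definition.** Let $\omega_n\in H^3(S_n)$, $n\in\mathbb N$, be any sequence. An *interpolation* of $(\omega_n)$ consists of an additive $\mathbb C[\mathbf t]$-linear ribbon category $\mathcal D$ with $\operatorname{End}(\mathbf 1)=\mathbb C[\mathbf t]$, an object $X$, and $\mathbb C$-linear ribbon functors
$$F_n:\mathcal D\to\mathcal Z(\mathrm{Vec}_{S_n}^{\omega_n}),\qquad \mathbf t\mapsto n,$$
such that for every $n$:

- $F_n(X)$ is the permutation representation $\mathbb C^n$;
- $F_n$ is full;
- every object of the target is a summand of some $F_n(M)$.

Let $c_1,c_2$ be the Chern classes of $\mathbb C^n$. We view $c_1^2$ and $c_2$ as elements of $H^3(S_n)=H^4(S_n,\mathbb Z)$.

**Theorem A.** *A sequence $(\omega_n)$ has an interpolation if and only if there are an even $a\in\mathbb Z/12$ and a $b\in\mathbb Z/2$ such that*
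$$\omega_n=a\,c_2+b\,c_1^2\quad\text{for all }n.$$

For these twelve classes, every framed oriented link coloured by objects of $\mathcal D$ therefore has a polynomial invariant. Its value at each $n$ is the *twisted* Dijkgraaf–Witten invariant with the specialized colours.

Let $S_\infty=\bigcup S_n$, and let $\mathrm{Alt}_\infty$ be its alternating subgroup. Call a pair $(H,\omega)$ with $\omega\in H^3(H)$ *admissible* in the following 25 cases:

- $H=1$;
- $H=\mathrm{Alt}_\infty$ and $\omega$ is any element of $H^3(\mathrm{Alt}_\infty)\cong\mathbb Z/12$;
- $H=S_\infty$ and $\omega$ is one of the twelve classes of Theorem A.

**Theorem B.** *For every admissible pair and every $t\in\mathbb C$ there is a Karoubian ribbon category $\mathcal D_t(H,\omega)$ with the following properties.*

1. *It contains $\underline{\mathrm{Rep}}(S_t)$ as a full subcategory equal to its own centralizer. It is nondegenerate if $H\ne1$.*
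2. *As a linear category,*
$$\mathcal D_t(H,\omega)\simeq\bigoplus_h\operatorname{Rep}_{\beta_h}(Z_h)\boxtimes\underline{\mathrm{Rep}}(S_{t-|\operatorname{supp}h|}).$$
*Here $h$ runs over the cycle types in $H$, $Z_h$ is the centralizer of $h$ in $\operatorname{Sym}(\operatorname{supp}h)$, and $\operatorname{Rep}_{\beta_h}$ denotes projective representations for a 2-cocycle $\beta_h$. In particular, the category is semisimple for $t\notin\mathbb N$.*
3. *For $n\in\mathbb N$ there is a full and essentially surjective ribbon functor $\mathcal D_n(S_\infty,\omega)\to\mathcal Z(\mathrm{Vec}_{S_n}^\omega)$.*

**Theorem C.** *Let $t\notin\mathbb N$. Every minimal extension of $\underline{\mathrm{Rep}}(S_t)$ is equivalent to $\mathcal D_t(H,\omega)$ for exactly one admissible pair. Hence there are exactly 24 nondegenerate minimal extensions, and all are semisimple and ribbon.*

The case $(S_\infty,0)$ of Theorem B corresponds to the results of [FL, FHL]. To my knowledge, the twisted cases, the converse in Theorem A, and Theorem C are new. The answer differs from the finite one in two ways: 36 of the 48 stable classes cannot be interpolated, and twelve nondegenerate extensions are supported on even permutations.

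The construction adapts the integration formalism of Harman and Snowden [HS]. The classification adapts Müger's crossed product construction [Mü] and uses the idea of [ES] of bounding supports through matrix entries of the braiding.

## 2. Preliminaries

Put $\Omega=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Let $G$ be the abstract group of *all* permutations of $\Omega$. For finite $S\subset\Omega$, let $G_S\cong G$ be the pointwise stabilizer. The normal subgroups of $S_\infty$ are $1$, $\mathrm{Alt}_\infty$ and $S_\infty$, and $H$ will denote one of them.

We have $H^i(K)=\operatorname{Hom}(H_i(K,\mathbb Z),\mathbb C^\times)$, and homology commutes with directed unions. We use two known facts.

**(H1)** The group $G$ is acyclic [HM]. Thus $G_S$ has no positive-degree cohomology with trivial coefficients. In particular, every one-dimensional representation of $G_S$ is trivial.

**(H2)** We have $H_2(S_\infty)=H_2(\mathrm{Alt}_\infty)=\mathbb Z/2$ (Schur). The group $H_3(S_n)$ has order $2,6,24,24$ for $n=2,3,4,5$, and order 48 for $n\ge6$ (see [Na, AM]). Also $H_3(\mathrm{Alt}_\infty)=\mathbb Z/12$: by the Barratt–Priddy–Quillen theorem [BP] and Whitehead's exact sequence, it is $\pi_3^s/\langle\eta^3\rangle$.

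Let $\alpha=(-1)^{w_1w_2}\in H^3(S_n)$, where the $w_i$ are the Stiefel–Whitney classes of $\mathbb R^n$. Call $\omega\in H^3(S_\infty)$ *primitive* if its restriction to every $S_p\times S_q$ is $\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$.

**Lemma 2.1.**

1. *A class in $H^3(S_n)$ is determined by its restrictions to cyclic subgroups.*
2. *Every $\omega\in H^3(S_\infty)$ is uniquely of the form $a c_2+b c_1^2+\epsilon\alpha$, with $a\in\mathbb Z/12$ and $b,\epsilon\in\mathbb Z/2$.*
3. *This class takes the value $(-1)^\epsilon$ on the 3-torus defined by three disjoint transpositions. If $\epsilon=0$, then*
$$\omega|_{S_p\times S_q}=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega+a\,(c_1\times c_1).\tag{2.1}$$
4. *The class is primitive if and only if $\epsilon=0$ and $a$ is even.*

*Proof.* For $g$ of order $k$, we have $H^3(\langle g\rangle)=(\mathbb Z/k)u^2$, where $u$ is the Chern class of the character $g\mapsto e^{2\pi i/k}$. The Whitney formula gives the following coefficients of $u^2$.

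| | $(12)$ | $(123)$ | $(1234)$ | $(12)(34)(56)$ |
|---|---|---|---|---|
| $c_1^2$ | 1 | 0 | 0 | 1 |
| $c_2$ | 0 | 2 | 3 | 1 |
| $\alpha$ | 0 | 0 | 2 | 1 |

The rows generate $\mathbb Z/2\oplus\mathbb Z/3\oplus\mathbb Z/4\oplus\mathbb Z/2$ and have orders $2,12,2$. The first one, two, three and four columns have $2,6,24$ and $48$ possible values. Comparison with (H2) proves (1) and (2).

Consider the group $(\mathbb Z/2)^3$ generated by three disjoint transpositions. On it, $c_1^2$ and $c_2$ are sums of classes inflated from at most two coordinates, so they are trivial on the 3-torus. On the torus, $w_1w_2=(x+y+z)(xy+yz+zx)=xyz$. Formula (2.1) is the Whitney formula together with $2c_1=0$. This proves (3).

A primitive class is trivial on this torus, and $c_1\times c_1$ has order two for $p,q\ge2$. This gives (4). ∎

We also recall the description of $\mathcal Z(\mathrm{Vec}_K^\omega)$ for a finite group $K$ and a normalized cocycle $\omega$ [DPR, Wi]. Objects are graded spaces $N=\bigoplus N_g$ with a twisted action $\rho$ of $K$ that conjugates degrees. For the standard ribbon structure, traces are ordinary traces. The objects of degree 1 form $\operatorname{Rep}K$. The monodromy (double braiding) with $V\in\operatorname{Rep}K$ is $1\otimes g$ on $N_g\otimes V$.

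The centralizer of $g$ acts projectively on $N_g$ with cocycle $\beta_g$. An element $x$ of this centralizer acts on $N_g\otimes N_g\subset N\otimes N$ by $\gamma_g(x)\rho(x)\otimes\rho(x)$. Here
$$\beta_g(x,y)=\frac{\omega(g,x,y)\,\omega(x,y,g)}{\omega(x,g,y)},\qquad
\gamma_g(x)=\frac{\omega(g,g,x)\,\omega(x,g,g)}{\omega(g,x,g)}.\tag{2.2}$$
The twist $\theta$ is $\rho(g)$ on $N_g$. If $g$ has order $k$, then $\theta^k$ is therefore the scalar
$$\lambda(\omega,g)=\prod_{j=0}^{k-1}\omega(g,g^j,g).\tag{2.3}$$
This is the value of $\omega$ on a generator of $H_3(\langle g\rangle)$. Other conventions invert some of these quantities, which does not affect our arguments.

## 3. Crossed categories

A *crossed category of type $(H,\omega)$* is an $H$-graded monoidal category $\mathcal P\simeq\mathrm{Vec}_H^\omega$ with a braided $G$-crossed structure [EGNO, §8.24]. Thus $G$ acts by monoidal autoequivalences $T_g$ that conjugate degrees, and there are natural isomorphisms
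$$\sigma_{L,M}:L\otimes M\to T_h(M)\otimes L\qquad(\deg L=h).$$
They satisfy two hexagon axioms and are $G$-equivariant.

**Proposition 3.1.** *A crossed category of type $(H,\omega)$ exists if and only if $(H,\omega)$ is admissible. It is unique up to equivalence.*

*Proof.* **The action.** The 2-group of degree-preserving monoidal autoequivalences of $\mathcal P$ has $\pi_0=H^2(H)$ and $\pi_1=H^1(H)$. Both groups have order at most two, so every action on them is trivial.

Suppose a group $K$ acts on $H$ and fixes $\omega$. By the standard classification of 2-groups and their homomorphisms [BL], the obstructions to lifting this action to $\mathcal P$ lie in $H^2(K,H^2(H))$ and $H^3(K,H^1(H))$. Two lifts are isomorphic if and only if successive obstructions in
$$H^1(K,H^2(H))\quad\text{and}\quad H^2(K,H^1(H))\tag{3.1}$$
vanish. These obstructions are natural under restriction.

On each finite subgroup of $H$, conjugation by $g\in G$ agrees with an inner automorphism of $H$. Hence $G$ fixes $\omega$. By (H1), the action $T$ exists and is unique up to isomorphism.

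**The braiding.** Conjugation by simple objects, $M\mapsto L\otimes M\otimes L^{-1}$, defines an action $\mathrm{Ad}$ of $H$ on $\mathcal P$. The two hexagon axioms say exactly that $\sigma$ is an isomorphism of actions $\mathrm{Ad}\cong T|_H$.

The set of such isomorphisms is empty or a torsor under $\operatorname{Hom}(H,H^1(H))$, so it has at most two elements. The group $G$ acts on this set by transport of structure, and the equivariance axiom says that $\sigma$ is fixed. Since $G$ is perfect, this is automatic.

If $H$ is $1$ or $\mathrm{Alt}_\infty$, it is perfect. The groups (3.1) then vanish for $K=H$, and $\sigma$ exists and is unique. From now on let $H=S_\infty$.

**Existence for $S_\infty$.** Split $\Omega$ into two infinite sets $\Omega_1,\Omega_2$. Let $H_i$ be the finitary symmetric group of $\Omega_i$, and let $\mathcal P_i\subset\mathcal P$ be the part with degrees in $H_i$. The inclusions $H_i\to H$ are homology isomorphisms: after identifying $\Omega_i$ with $\Omega$, they agree on each finite subgroup with an inner automorphism.

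By naturality of (3.1), $\mathrm{Ad}\cong T|_H$ if and only if the two restricted actions of $H_1$ on $\mathcal P_2$ are isomorphic. The restriction of $T$ extends to a degree-preserving action of the acyclic group $\operatorname{Sym}(\Omega_1)$ on $\mathcal P_2$, so it is trivial. Thus $\sigma$ exists if and only if the conjugation action of $H_1$ on $\mathcal P_2$ is trivial.

A trivialization is a system of isomorphisms $L\otimes M\to M\otimes L$, for $L\in\mathcal P_1$ and $M\in\mathcal P_2$, that is multiplicative in each variable. Such a system makes the tensor product a graded monoidal equivalence $\mathcal P_1\boxtimes\mathcal P_2\to\mathcal P|_{H_1\times H_2}$. Conversely, any graded monoidal equivalence between these categories supplies such a system. So $\sigma$ exists if and only if $\omega$ is primitive. Now apply Lemma 2.1(4).

**Uniqueness for $S_\infty$.** The two choices of $\sigma$ differ by $(-1)^{|h||h'|}$, where $|h|$ is the parity. We identify them using Schur's spin cover.

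Take the Clifford algebra on anticommuting generators $v_i$, $i\in\Omega$, with $v_i^2=1$. For $h=(i_1j_1)\cdots(i_rj_r)$, let $\ell_h$ be the line spanned by $\prod_k(v_{i_k}-v_{j_k})$. It depends only on $h$. We have $\ell_h\ell_{h'}=\ell_{hh'}$ and $g(\ell_h)=\ell_{ghg^{-1}}$. Conjugation by $v_i-v_j$ acts on the generators as minus the transposition $(ij)$, so
$$xy=(-1)^{|h||h'|}\,h(y)\,x\qquad(x\in\ell_h,\ y\in\ell_{h'}).$$
Tensoring the degree-$h$ part of $\mathcal P$ with $\ell_h$ is therefore a $G$-equivariant monoidal equivalence that exchanges the two braidings. ∎

## 4. The construction

### Integration

Call a $G$-set *finitary* if it has finitely many orbits and each point is fixed by some $G_S$. Products of finitary sets are finitary. Each orbit has the form $\operatorname{Inj}(U,\Omega)/K$ with $U$ finite and $K\subset\operatorname{Sym}(U)$ [HS]. Each point therefore has a finite *support*, the image of $U$. Let $Y[n]$ be the finite set of points of $Y$ supported in $[n]$.

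A finitary set $Y$ has finitely many $G_S$-orbits. Each has the form $O=\operatorname{Inj}(U,\Omega\setminus S)/K$, and we put
$$\mu(O)=\frac1{|K|}\prod_{j=0}^{|U|-1}(\mathbf t-|S|-j).$$
For a $G_S$-invariant function $\varphi$ on $Y$, put $\int_Y\varphi=\sum_O\mu(O)\varphi(O)$. Counting points gives
$$\Big(\int_Y\varphi\Big)\Big|_{\mathbf t=n}=\sum_{y\in Y[n]}\varphi(y)|_{\mathbf t=n}\qquad\text{whenever }S\subset[n].\tag{4.1}$$
Hence the integral does not depend on $S$. It is invariant under $G$.

### The category $\mathcal D(\mathcal P)$

Fix a crossed category $\mathcal P$ of type $(H,\omega)$. An object of $\mathcal D(\mathcal P)$ is a *family* $(Y,L)$. It consists of a finitary set $Y$, simple objects $L_y\in\mathcal P$, and isomorphisms $\phi_g:T_gL_y\to L_{gy}$ compatible with multiplication in $G$. Write $h_y=\deg L_y$.

A morphism $(Y,L)\to(Y',L')$ is a $G$-invariant matrix with entries
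$$f(y',y)\in\operatorname{Hom}_{\mathcal P}(L_y,L'_{y'})\otimes\mathbb C[\mathbf t].$$
These form a free $\mathbb C[\mathbf t]$-module of finite rank. Composition is
$$(f'f)(y'',y)=\int_{Y'}f'(y'',y')f(y',y)\,dy'.$$
To see that this is defined, suppose $G_S$ fixes $y$ and $y''$. The space $\operatorname{Hom}(L_y,L''_{y''})$ has dimension at most one, so $G_S$ acts trivially on it by (H1). The integrand is therefore $G_S$-invariant.

The remaining structure is defined entrywise.

- Direct sum is disjoint union.
- The tensor product is $(Y\times Y',\,L_y\otimes L'_{y'})$, with the Kronecker product of matrices and the associators of $\mathcal P$.
- The braiding has entry $(\phi_{h_y}\otimes1)\,\sigma_{L_y,L'_{y'}}$ from $(y,y')$ to $(h_yy',y)$. Its other entries are zero.
- The dual of $(Y,L)$ is $(Y,L^*)$. The left and right evaluations and coevaluations are supported on the diagonal. Their entries come from the unique pivotal structure on $\mathcal P$ in which simple objects have dimension one. By uniqueness, this structure is $G$-invariant.

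We verify the axioms by specialization. Let $\mathcal P[n]$ be the part of $\mathcal P$ with degrees in $H\cap S_n$. It is a braided $S_n$-crossed fusion category, so its equivariantization $\mathcal P[n]^{S_n}$ is a ribbon fusion category. If $H=S_\infty$, then $\sigma$ identifies $T|_{S_n}$ with $\mathrm{Ad}$. Equivariant structures are then half-braidings, and
$$\mathcal P[n]^{S_n}=\mathcal Z(\mathrm{Vec}_{S_n}^\omega).$$

For $y\in Y[n]$, the element $h_y$ commutes with $G_{[n]}$, so it lies in $S_n$. Define
$$F_n(Y,L)=\bigoplus_{y\in Y[n]}L_y\ \in\mathcal P[n]^{S_n}.$$
On morphisms, restrict the matrix and set $\mathbf t=n$.

By (4.1), $F_n$ preserves composition for every $n\ge0$. It preserves tensor products and sends each structure map above to the corresponding structure map of $\mathcal P[n]^{S_n}$. A matrix killed by all the $F_n$ is zero. Every axiom of a ribbon category therefore holds in $\mathcal D(\mathcal P)$, and the $F_n$ are ribbon functors.

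**Lemma 4.1.** *The functor $F_n$ is full, and every object of its target is a summand of an object in its image.*

*Proof.* A $G$-orbit in $Y'\times Y$ that meets $(Y'\times Y)[n]$ meets it in a single $S_n$-orbit. A point with support $S\subset[n]$ has stabilizer $K\times G_S$ in $G$ and $K\times\operatorname{Sym}([n]\setminus S)$ in $S_n$, for the same $K\subset\operatorname{Sym}(S)$. The second factors act trivially on the space of entries at that point. So every $S_n$-invariant matrix extends to a $G$-invariant one.

Let $L\in\mathcal P[n]$ be simple. The group $G_{[n]}$ fixes its isomorphism class, and $H^2(G_{[n]})=0$. Hence $L$ has a $G_{[n]}$-equivariant structure, which induces a family on $G/G_{[n]}$. The image of this family under $F_n$ is the induced object $\bigoplus_{g\in S_n}T_gL$. Every simple equivariant object is a summand of such an object. ∎

The proof also shows that every simple object of $\mathcal P$ occurs in some family.

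Write $A(Y)$ for the constant family $(Y,\mathbf 1)$, and put $X=A(\Omega)$. Then $F_n(X)=\mathbb C^n$. Proposition 3.1 and Lemma 4.1 prove the "if" part of Theorem A.

### Proof of Theorem B

Define $\mathcal D_t(H,\omega)=\mathcal D_t(\mathcal P)$ by setting $\mathbf t=t$ and taking the Karoubi envelope.

**(3)** This follows from Lemma 4.1, because idempotents lift along surjections of finite-dimensional algebras.

**(1)** The objects $A(\Omega^k)$ form Deligne's partition category [HS]. A family of degree 1 is an equivariant line bundle. On $\operatorname{Inj}(U,\Omega)/K$, it is a summand of its pullback to the finite cover $\operatorname{Inj}(U,\Omega)$, and this pullback is constant by (H1). So the degree-1 part of $\mathcal D_t(\mathcal P)$ is $\underline{\mathrm{Rep}}(S_t)$.

The monodromy of $(Y,L)$ with $A(Z)$ is the permutation matrix $(y,z)\mapsto(y,h_yz)$. Take $Z=\Omega$. The image of an idempotent on $(Y,L)$ then centralizes $X$ only if all nonzero entries of the idempotent have degree 1. Thus $\underline{\mathrm{Rep}}(S_t)$ is its own centralizer.

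An object centralizing everything consequently has the form $(A(Z),e)$, with $Z$ a finite union of powers of $\Omega$. It satisfies $e(hz',z)=e(z',z)$ for all $h\in H$. If $H\neq1$, then $H$ and $G$ have the same orbits on $Z$. So $e$ factors through $A(Z/G)$, which is a sum of copies of $\mathbf 1$.

**(2)** There are no nonzero matrix entries between different degrees, so the category splits according to cycle type. Fix $h\in H$ with support $S$, and a simple object $L_0$ of degree $h$.

The centralizer of $h$ in $G$ is $Z_h\times G_S$. The isomorphisms $T_gL_0\to L_0$ form a central extension of this group by $\mathbb C^\times$. By (H1) and the Künneth formula, the extension is inflated from $Z_h$.

A family with degrees conjugate to $h$ is determined by the set $Y_h=\{y:h_y=h\}$ and the lines $\operatorname{Hom}(L_0,L_y)$ on it. These form a $G_S$-equivariant line bundle with a commuting projective action of $Z_h$. The cocycle $\beta_h$ of this action is determined by the central extension. Morphisms are invariant matrices, composed by integration over $Y_h$. This is the integral for the set $\Omega\setminus S$ with parameter $t-|S|$.

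We obtain a fully faithful functor to the category of objects of $\underline{\mathrm{Rep}}(S_{t-|S|})$ with an action of the twisted group algebra $\mathbb C^{\beta_h}[Z_h]$. Taking $Y_h=Z_h\times(\Omega\setminus S)^k$ gives the free modules on the tensor powers of the generator. The twisted group algebra is semisimple, so the functor becomes an equivalence on Karoubi envelopes.

Finally, $\underline{\mathrm{Rep}}(S_s)$ is semisimple for $s\notin\mathbb N$ [De, Théorème 2.18]. ∎

## 5. The converse in Theorem A

Let $(\mathcal D,X,F_n)$ interpolate $(\omega_n)$. Traces in $\mathcal D$ are polynomials, and their values at $n$ are the traces after applying $F_n$.

**Step 1: for a fixed $M$, only finitely many conjugacy classes of $S_\infty$ occur as degrees in the objects $F_nM$.**

We have $\dim F_nM=O(n^d)$ for some $d$. If $(F_nM)_g\ne0$, then the conjugacy class of $g$ in $S_n$ has at most $\dim F_nM$ elements.

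Suppose $g$ moves at least $3r$ points. Then there are $r$ disjoint pairs $(i,g(i))$ with $g(i)\ne i$. Every list of $r$ disjoint ordered pairs arises in this way from some conjugate of $g$, and each conjugate accounts for at most $n^r$ lists. So the class of $g$ has at least
$$n(n-1)\cdots(n-2r+1)/n^r$$
elements. For $r=d+1$ this is impossible when $n$ is large. The claim follows.

**Step 2: for each conjugacy class $C$ of $S_\infty$ and each $k\ge0$, the function**
$$q_{C,k}(n)=\sum_{g\in C\cap S_n}\operatorname{tr}\big(\theta^k\,|\,(F_nM)_g\big)$$
**is a polynomial on all of $\mathbb N$.**

Put $s_j(g)=|\operatorname{supp}(g^j)|$. Choose a braid $B$ on $m$ strands whose permutation has cycle lengths $j_1,\dots,j_r$. Compose $\theta_M^k\otimes B$ with the monodromy of $M$ and $X^{\otimes m}$. The trace is a polynomial whose value at $n$ is
$$\sum_{g\in S_n}\operatorname{tr}\big(\theta^k\,|\,(F_nM)_g\big)\prod_i\big(n-s_{j_i}(g)\big).$$
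By taking $\mathbb C[\mathbf t]$-linear combinations, we may replace the product by any polynomial in the $s_j(g)$. The functions $s_j$ separate the conjugacy classes of $S_\infty$. By Step 1, we can choose a polynomial equal to 1 on $C$ and to 0 on the other classes that occur.

**Step 3: the $\omega_n$ are restrictions of a single $\omega\in H^3(S_\infty)$.**

Let $g\in S_n$ have order $k$ and class $C$. Choose $M$ with $(F_nM)_g\ne0$. By (2.3),
$$q_{C,k}(m)=\lambda(\omega_m,g)\,q_{C,0}(m)\qquad(m\ge n).$$
The roots of unity $\lambda(\omega_m,g)$ take some value $\lambda$ infinitely often, so $q_{C,k}=\lambda q_{C,0}$. Since $q_{C,0}(n)\ne0$, we get $\lambda(\omega_n,g)=\lambda(\omega_m,g)$ for all large $m$.

The same argument applies with $n+1$ in place of $n$. Thus $\omega_n$ and $\omega_{n+1}$ agree on every cyclic subgroup of $S_n$, and Lemma 2.1(1) proves the claim.

Write $\omega=ac_2+bc_1^2+\epsilon\alpha$. Put $\tau=(12)$ and choose $M$ with $(F_2M)_\tau\ne0$. By Step 2, $W_n=(F_nM)_\tau$ is nonzero for all large $n$. It is a projective representation of $K_n=\operatorname{Sym}\{3,\dots,n\}$.

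**Step 4: $\epsilon=0$.**

Let $x,y\in K_n$ commute. By (2.2), $\beta_\tau(x,y)/\beta_\tau(y,x)$ is the value of $\omega$ on the torus $(\tau,x,y)$. If $\epsilon=1$, Lemma 2.1(3) shows that $(34),(56),\dots$ act on $W_n$ by pairwise anticommuting invertible operators. Hence $\dim W_n\ge2^{\lfloor(n-2)/4\rfloor}$. This contradicts polynomial growth.

**Step 5: $a$ is even.**

Suppose $a$ is odd. By (2.1), we can choose a cocycle for $\omega_n$ whose restriction to $\langle\tau\rangle\times K_n$ is the product of normalized cocycles inflated from the two factors and the cocycle
$$(x,y,z)\mapsto(-1)^{p_1(x)p_2(y)p_2(z)}.$$
Here $p_1,p_2\in\{0,1\}$ are the parities in the two factors. For $x,y\in K_n$, formula (2.2) gives
$$\beta_\tau(x,y)=(-1)^{p_2(x)p_2(y)},\qquad\gamma_\tau(x)=1.$$
So $x$ acts on $W_n$ as $(\sqrt{-1})^{p_2(x)}U(x)$, where $U$ is an ordinary representation. Therefore $W_n\otimes W_n\cong\mathrm{sgn}\otimes U\otimes U$. Since $U$ is self-dual, this contains the sign representation of $K_n$.

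Put $N=M\otimes M\otimes X\otimes X$. The representation $(\mathbb C^n)^{\otimes2}$ contains $\operatorname{Ind}_{K_n}^{S_n}\mathbf 1$. By Frobenius reciprocity, $F_nN$ contains the sign representation of $S_n$ for all large $n$.

Fix $m$ so large that $F_mN$ contains $\mathrm{sgn}=\Lambda^m\mathbb C^m$ and $m-1$ exceeds the degree of the polynomial $\dim N$. Lift each permutation of $m$ letters to a braid, and let $E\in\operatorname{End}(X^{\otimes m})$ be the signed average of these braids. Then $F_n(E)$ is the projector onto $\Lambda^m\mathbb C^n$ for every $n$.

Since $F_m$ is full, there are $f:X^{\otimes m}\to N$ and $f':N\to X^{\otimes m}$ such that the polynomial $\operatorname{tr}(fEf')$ is nonzero at $m$. It is then nonzero at all large $n$, so $F_nN$ contains an irreducible constituent of $\Lambda^m\mathbb C^n$. These constituents have dimensions $\binom{n-1}{m}$ and $\binom{n-1}{m-1}$. Both exceed $\dim F_nN$ for large $n$, a contradiction.

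This proves Theorem A. ∎

## 6. Proof of Theorem C

Fix $t\notin\mathbb N$ and put $\mathcal C=\underline{\mathrm{Rep}}(S_t)$. Let $\mathcal B$ be a minimal extension with braiding $\sigma$. We may assume that $\mathcal B$ is strict. We will extract a crossed category from $\mathcal B$ and then reconstruct $\mathcal B$ from it.

Being a centralizer, $\mathcal C$ is closed under subquotients in $\mathcal B$. Each $E\in\mathcal B$ therefore has a largest quotient in $\mathcal C$, through which every map from $E$ to an object of $\mathcal C$ factors.

### 6.1 Base change

The diagonal makes $A(Y)$ a commutative separable algebra in $\mathcal C$. Put $A_S=A(G/G_S)$. These algebras form a directed system under pullback, and $G$ acts on their colimit by right translation.

Let $\widehat{\mathcal B}$ be the Karoubi envelope of the monoidal category of free modules over this colimit. Explicitly, for $M,N\in\mathcal B$,
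$$\operatorname{Hom}_{\widehat{\mathcal B}}(M,N)=\varinjlim_S\operatorname{Hom}_{\mathcal B}(M,N\otimes A_S).$$
Composition uses the multiplication of $A_S$. The tensor product of morphisms also uses $\sigma_{A_S,-}$ to move $A_S$ to the right. By the hexagon axiom, for $N\in\mathcal B$ the map $\sigma_{M,N}$ is natural in $M\in\widehat{\mathcal B}$.

The group $G$ acts strictly on $\widehat{\mathcal B}$ by $g(M,e)=(M,g(e))$. From now on, unadorned Hom spaces are taken in $\widehat{\mathcal B}$.

Let $\widehat{\mathcal C}\subset\widehat{\mathcal B}$ be the full subcategory obtained in the same way from $\mathcal C$. Its morphisms $A(Y)\to A(Z)$ are the matrices invariant under some $G_S$. In particular, we have the delta functions
$$|y\rangle:\mathbf 1\to A(Y),\qquad\langle y|:A(Y)\to\mathbf 1 .$$
A nonzero idempotent matrix has a nonzero entry. Therefore
$$\text{every nonzero object of }\widehat{\mathcal C}\text{ has }\mathbf 1\text{ as a summand.}\tag{6.1}$$

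**Lemma 6.1.** *For $M,N\in\mathcal B$ we have $\operatorname{Hom}(M,N)^{G_S}=\operatorname{Hom}_{\mathcal B}(M,N\otimes A_S)$, and its dimension is bounded by a polynomial in $|S|$.*

*For $M,N\in\widehat{\mathcal B}$, composition with delta functions identifies both $\operatorname{Hom}(M,N\otimes A(Y))$ and $\operatorname{Hom}(M\otimes A(Y),N)$ with the functions $Y\to\operatorname{Hom}(M,N)$ that are equivariant for some $G_S$.*

*Proof.* For $E\in\mathcal B$, consider the map
$$\operatorname{Hom}_{\mathcal B}(E,A(Y))\to\operatorname{Map}_G(Y,\operatorname{Hom}(E,\mathbf 1)),\qquad f\mapsto(\langle y|f)_y.$$
If $E=A(Z)$, both sides are the invariant functions on $Y\times Z$. The map is thus bijective for $E\in\mathcal C$. Passing to the largest quotient in $\mathcal C$ shows that it is bijective for all $E$.

Take $E=N^*\otimes M$. The case $Y=G/G_S$ gives the formula for the invariants. Their dimension is at most the number of $G_S$-orbits on a fixed finite union of powers of $\Omega$, which is polynomially bounded.

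Replacing $Y$ by $Y\times G/G_S$ and passing to the colimit describes $\operatorname{Hom}(M,N\otimes A(Y))$. The other description follows from self-duality of $A(Y)$. Both pass to summands. ∎

Let $\mathcal B_S$ consist of the objects and morphisms of $\widehat{\mathcal B}$ fixed by $G_S$. By the lemma and separability, it is the category of all $A_S$-modules in $\mathcal B$. It is a tensor category, and $\mathcal B_\varnothing\simeq\mathcal B$. The inclusions $\mathcal B_S\to\mathcal B_{S'}$ are exact tensor functors, with union $\widehat{\mathcal B}$. Similarly, $\mathcal C_S$ is the category of $A_S$-modules in $\mathcal C$, and it is semisimple.

Given a function $f$ as in Lemma 6.1, define $\int_Yf$ by composing the corresponding map $M\otimes A(Y)\to N$ with the unit of $A(Y)$. By this definition, the integral is $G$-equivariant and commutes with composition and tensor product with a fixed morphism. It satisfies Fubini's theorem because $A(Y\times Y')=A(Y)\otimes A(Y')$. On a scalar function times a fixed morphism, it is the integral of Section 4.

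### 6.2 Sums of families

Let $(L_y)_{y\in Y}$ be a $G$-equivariant family of objects of $\widehat{\mathcal B}$, with $Y$ finitary. A *sum* of this family is an object $\Sigma\in\mathcal B$ with equivariant families of maps $\iota_y:L_y\to\Sigma$ and $\pi_y:\Sigma\to L_y$ such that
$$\pi_{y'}\iota_y=\delta_{y,y'},\qquad\int_Y\iota_y\pi_y=1_\Sigma.$$
Given sums $\Sigma,\Sigma'$ of two families, the map
$$f\mapsto(\pi'_{y'}f\iota_y)_{y',y}\tag{6.2}$$
identifies $\operatorname{Hom}_{\mathcal B}(\Sigma,\Sigma')$ with the $G$-invariant matrices. Its inverse is $m\mapsto\iint\iota'_{y'}m(y',y)\pi_y$. Inserting $\int\iota'_{y'}\pi'_{y'}=1$ shows that composition becomes matrix multiplication. By Fubini's theorem, $\Sigma\otimes\Sigma'$ is a sum of the tensor product family.

Suppose $L=(M,e)$ is fixed by $G_S$. Then *the family $(gL)_{g\in G/G_S}$ has a sum*. Indeed, on $M\otimes A_S$ the endomorphism
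$$\int_{G/G_S}g(e)\otimes|g\rangle\langle g|$$
is $G$-invariant. Composing it with the delta functions shows that it is idempotent. Its image is a sum, with $\iota_g=g(e)\otimes|g\rangle$ and $\pi_g=g(e)\otimes\langle g|$.

### 6.3 Degrees

For $i,j\in\Omega$ and $M\in\widehat{\mathcal B}$, put
$$u_{ji}=(\langle j|\otimes1)\,\sigma_{M,X}\,(1\otimes|i\rangle)\in\operatorname{End}(M).$$
These endomorphisms are natural in $M$, so they commute with each other. We have $g(u_{ji})=u_{g(j),g(i)}$. The hexagon axiom, with naturality of $\sigma$ for the multiplication and comultiplication of $X$, gives
$$u_{ji}u_{jk}=\delta_{ik}u_{ji},\qquad u_{ji}u_{ki}=\delta_{jk}u_{ji}.\tag{6.3}$$
Since $\sigma$ is invertible, Lemma 6.1 also gives, for any idempotent $e$ and any fixed $i$,
$$eu_{ji}=0\text{ for all }j\quad\Longrightarrow\quad e=0.\tag{6.4}$$

Say that $M$ has *degree* $h\in S_\infty$ if $u_{h(i),i}=1_M$ for all $i$. This is equivalent to the identity
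$$\sigma_{M,N'}(1\otimes f)=(h(f)\otimes1)\,\sigma_{M,N}\tag{6.5}$$
for all $N,N'\in\mathcal B$ and all $f\in\operatorname{Hom}(N,N')$.

To see this, first take $f=\langle i|$, where the equivalence follows from (6.3) and Lemma 6.1. Next, (6.5) holds for morphisms of $\mathcal B$, and it is preserved by composition and tensor product. Finally, every $f$ is a morphism $N\to N'\otimes X^{\otimes k}$ of $\mathcal B$ followed by some $1\otimes\langle i_1|\otimes\dots\otimes\langle i_k|$.

By (6.5), degrees multiply under tensor product and are inverted by duality. They are conjugated by $G$. By naturality of the $u_{ji}$, they pass to subquotients in $\mathcal B_S$, and there are no nonzero maps between objects of different degrees.

**Lemma 6.2.** *Every nonzero $M\in\mathcal B$ has a nonzero summand in $\widehat{\mathcal B}$ of some degree $h\in S_\infty$.*

*Proof.* Suppose $\prod_{k=1}^ru_{j_ki_k}\ne0$ on $M$, with all $2r$ indices distinct. Permuting the $j_k$ by elements of $G$ gives $r!$ nonzero orthogonal idempotents in $\operatorname{End}(M)^{G_S}$, where $|S|=2r$. By Lemma 6.1, $r$ is bounded.

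Consider finite sets $\Gamma$ of pairs $(j,i)$ with $j\ne i$ such that $e_\Gamma=\prod_\Gamma u_{ji}$ is nonzero on $M$. The empty set is one. By (6.3), each $\Gamma$ is the graph of a partial injection, so each pair shares an index with at most two others. Hence $|\Gamma|$ is bounded. Choose a maximal $\Gamma$.

Let $i$ lie outside its domain. Then $e_\Gamma(1-u_{ii})$ is killed by $u_{ii}$, and by maximality it is killed by every $u_{ji}$ with $j\ne i$. It vanishes by (6.4).

Extend the partial injection by the identity to a map $h:\Omega\to\Omega$. Then $e_\Gamma u_{h(i),i}=e_\Gamma$ for all $i$. By (6.3), $h$ is injective. Since it moves only finitely many points, $h\in S_\infty$. ∎

**Lemma 6.3.** *Every object of degree 1 is isomorphic to an object of $\widehat{\mathcal C}$.*

*Proof.* Such an object $L$ is a summand of the sum $\Sigma$ of a family $(gL)_{g\in G/G_S}$. We have $u_{ji}=\delta_{ji}$ on each $gL$. Naturality and $\int\iota_g\pi_g=1$ give the same identity on $\Sigma$.

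Since $(1\otimes\langle j|)\sigma_{X,\Sigma}=\langle j|\otimes1$, the $u_{ji}$ are the matrix entries of the monodromy $\sigma_{X,\Sigma}\sigma_{\Sigma,X}$. So $\Sigma$ centralizes $X$, and hence all of $\mathcal C$. Minimality gives $\Sigma\in\mathcal C$. ∎

Let $H$ be the set of degrees of nonzero objects. Tensor products of nonzero objects of $\mathcal B_S$ are nonzero, so $H$ is a normal subgroup of $S_\infty$.

**Lemma 6.4.** *For each $h\in H$ there is an invertible object of degree $h$, unique up to isomorphism.*

*Proof.* For nonzero $M$ of degree $h$ and large $n$, put
$$p_M(n)=\dim\operatorname{Hom}(\mathbf 1,M\otimes M^*)^{G_{[n]}}>0.$$
We first show that $p_M$ is eventually a polynomial.

By Lemma 6.3, for some $S$ the object $M\otimes M^*$ is a summand in $\mathcal B_S$ of a finite sum of objects $A(\Omega^d)$. As $U$ ranges over the finite subsets of $\Omega\setminus S$, the $G_{S\cup U}$-invariant functions on $\Omega^d$ form an FI-module, that is, a functor on finite sets and injections. It is generated in degrees at most $d$: it is spanned by indicator functions of systems of equations $x_i=x_j$ and $x_i=\text{constant}$, and a consistent system involves at most $d$ constants.

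Summands of finitely generated FI-modules are finitely generated. Over $\mathbb C$, the dimensions of a finitely generated FI-module are eventually polynomial [CEF]. This proves the claim.

Choose $M$ so that the degree $d$ of $p_M$ is minimal, and subject to this, so that its leading coefficient is minimal. This is possible because the leading coefficient lies in $\frac1{d!}\mathbb Z_{>0}$.

Suppose $\operatorname{End}(M)\ne\mathbb C$. Then $M$ is not simple in some $\mathcal B_S$, so there is an exact sequence $0\to M_1\to M\to M_2\to0$ with $M_1,M_2$ nonzero of degree $h$. It induces a filtration of $M\otimes M^*$ with factors $M_i\otimes M_j^*$. All its terms have degree 1. After enlarging $S$, they lie in the semisimple category $\mathcal C_S$ up to isomorphism, so the filtration splits. Thus $p_M\ge p_{M_1}+p_{M_2}$ for large $n$, contradicting the choice of $M$.

Hence $\operatorname{Hom}(\mathbf 1,M\otimes M^*)=\operatorname{End}(M)=\mathbb C$. By (6.1), $M\otimes M^*\cong\mathbf 1$. Likewise $M^*\otimes M\cong\mathbf 1$.

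If $M'$ is another invertible object of degree $h$, then $M'\otimes M^*$ is invertible of degree 1. By Lemma 6.3 and (6.1), it is isomorphic to $\mathbf 1$. ∎

Let $\mathcal P\subset\widehat{\mathcal B}$ be the full subcategory of finite direct sums of these invertible objects. It is equivalent to $\mathrm{Vec}_H^\omega$ for some $\omega$, and it is stable under $G$. By (6.5), $\sigma$ restricts to a crossed braiding $L\otimes M\to h(M)\otimes L$ on $\mathcal P$. The hexagon and equivariance axioms are inherited from $\mathcal B$.

By Proposition 3.1, the pair $(H,\omega)$ is admissible. By construction, it is an invariant of the extension $\mathcal B$.

### 6.4 Reconstruction

Let $\mathcal D'\subset\mathcal D_t(\mathcal P)$ be the full subcategory of families that have a sum. By §6.2, taking sums is a fully faithful monoidal functor $\mathcal D'\to\mathcal B$. It sends the constant family on $Y$ to $A(Y)$, compatibly with morphisms. It is braided, because (6.5) gives
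$$\sigma_{\Sigma,\Sigma'}(\iota_y\otimes\iota'_{y'})=\big(\iota'_{h_yy'}\phi_{h_y}\otimes\iota_y\big)\,\sigma_{L_y,L'_{y'}},$$
which is the matrix defining the braiding in Section 4.

Every family is a summand of one in $\mathcal D'$. It suffices to treat a transitive set $Y$. Choose $y\in Y$ and $S$ such that $G_S$ fixes both $y$ and the object $L_y$. By (H1), $G_S$ acts trivially on $L_y$. The pullback of the family to $G/G_S$ is therefore isomorphic to $(gL_y)$, which has a sum. Pullback followed by pushforward is multiplication by the measure of a fibre of $G/G_S\to Y$. This measure is nonzero because $t\notin\mathbb N$.

We thus obtain a fully faithful braided monoidal functor
$$\Phi:\mathcal D_t(\mathcal P)\to\mathcal B$$
compatible with the embeddings of $\mathcal C$.

To prove essential surjectivity, let $0\ne M\in\mathcal B$. By Lemmas 6.2–6.4, $M$ has a summand $L\otimes V$ in $\widehat{\mathcal B}$, with $L\in\mathcal P$ invertible and $0\neq V\in\widehat{\mathcal C}$. By (6.1), there are $i:L\to M$ and $p:M\to L$ with $pi=1$.

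Choose $G_S$ fixing $L$, $i$ and $p$, and let $\Sigma$ be the sum of $(gL)_{g\in G/G_S}$. The maps
$$I=\int g(i)\,\pi_g:\Sigma\to M,\qquad P=\int\iota_g\,g(p):M\to\Sigma$$
are $G$-invariant, so they lie in $\mathcal B$. The matrix entry of $PI$ at the base point is $pi=1$, so $PI\ne0$.

The algebra $\operatorname{End}_{\mathcal B}(\Sigma)$ is semisimple by Theorem B(2). Some left multiple of $PI$ is therefore a nonzero idempotent. Its image is a summand of $M$ that lies in the essential image of $\Phi$. Induction on the length of $M$ shows that $\Phi$ is an equivalence.

It remains to show that each admissible pair occurs exactly once. Let $\mathcal B=\mathcal D_t(\mathcal Q)$ for a crossed category $\mathcal Q$. This is a minimal extension by Theorem B. A $G$-invariant matrix on $(Y'\times G/G_S)\times Y$ is the same as a $G_S$-invariant matrix on $Y'\times Y$. So morphisms between families in $\widehat{\mathcal B}$ are the matrices invariant under some $G_S$, composed and tensored by the formulas of Section 4.

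On a family $(Y,L)$, the operator $u_{ji}$ is diagonal with entries $\delta_{j,h_y(i)}$. The diagonal matrix unit at $y$ therefore cuts out an object of degree $h_y$. These objects have the same morphisms, tensor products and associators as the $L_y$ in $\mathcal Q$. Every simple object of $\mathcal Q$ occurs in some family, and no other degrees occur. The pair $(H,\omega)$ extracted from $\mathcal B$ is thus the type of $\mathcal Q$.

Together with Proposition 3.1, this gives a bijection between admissible pairs and equivalence classes of minimal extensions. The pair with $H=1$ gives the symmetric category $\mathcal C$. The other 24 are nondegenerate by Theorem B(1). ∎
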